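\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\RP{{\mathbb{RP}^1}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\hM{{\widehat M}}
\def\hF{{\widehat{\mathcal F}}^{ss}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\Leb{{\rm Leb}}

\begin{document}

\title{Rigidity of codimension one Nil-Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study codimension one Nil-Anosov actions of an arbitrary connected Lie group $G$ of dimension $k$ on a closed manifold of dimension $k+n$. We assume no compact orbit, no invariant measure and no transitivity. We prove that either the action fibers over an Anosov flow, or its weak stable foliation is smooth and minimal. In the second case:
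\begin{itemize}
\item if $n\geq 3$, this foliation is transversely affine and the Anosov one-parameter subgroup has a global cross-section;
\item if $n=2$, either the same holds, or the orbit foliation is transversely modelled on the space of geodesics of the hyperbolic plane, with dense holonomy.
\end{itemize}
When $G$ is the product of $\RR$ and a semisimple group without compact factor, the actions of the last kind come from arithmetic lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of dimension $k$, acting smoothly and locally freely on a closed connected manifold $M$ of dimension $k+n$. The action is \textit{Anosov} if some one-parameter subgroup $a^t$ is normally hyperbolic to the orbits. It has \textit{codimension one} if the unstable bundle of $a^t$ is a line bundle. For $G=\RR$ and $n\geq3$, Verjovsky \cite{verjovsky} proved transitivity, and his conjecture predicted a global cross-section. Plante \cite{plante} and Ghys \cite{ghys1} obtained one under additional hypotheses, but Fenley, Mann and Potrie \cite{fmp} have recently found counterexamples in dimension four.

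Barbot and Maquera raised the same problem for larger groups. For $G=\RR^k$ they proved transitivity when $n\geq 3$ \cite{bm1}, and found a cross-section when the stable foliation is transversely affine \cite{bm2}; see also \cite{lmv}. In \cite{nil} they introduced \textit{Nil-Anosov} actions, for which $a^t$ lies in the nilradical of $G$. They showed that the hyperbolic splitting of such an action is $G$-invariant, and they reduced the codimension one actions of nilpotent groups to those of abelian groups. Their method relies on compact orbits and stops at nilpotent groups. A general Nil-Anosov action may have no compact orbit, or no invariant probability measure (Section \ref{sub:examples}).

Here we treat all Nil-Anosov actions of codimension one. We show that, apart from the actions which reduce to flows, they are rigid.

\begin{definition}
{\rm The action has \textit{rank one} if $M$ has a $C^1$ foliation by compact hypersurfaces of the $G$-orbits, with finite holonomy, whose leaf space (a closed orbifold of dimension $n+1$) carries a $C^1$ Anosov flow, such that the orbits and the weak leaves of the action are the preimages of those of the flow.}
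\end{definition}

\begin{theorem}\label{thm:main}
Let $\phi$ be a codimension one Nil-Anosov action of a connected Lie group, and assume that $\phi$ does not have rank one. Then both weak foliations are minimal, $a^t$ preserves a continuous volume, and the weak stable foliation $\cF^s$ is $C^\infty$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $\cF^s$ is transversely affine. In the universal covering $\widetilde M$, every strong unstable leaf meets every weak stable leaf exactly once. The flow $a^t$ has a global cross-section.
\item[(b)] $n=2$, and the lifted orbits are the components of the fibers of a smooth submersion
$$\widetilde M\longrightarrow\{(u,v)\in\RP\times\RP:\ u\neq v\}.$$
This submersion is equivariant under a morphism $\rho:\pi_1(M)\to\PGL(2,\RR)$, and the closure of the image of $\rho$ contains $\PSL(2,\RR)$.
\end{enumerate}
\end{theorem}

Thus, when $n\geq3$, a Nil-Anosov action can violate the conclusion of Verjovsky's conjecture only by fibering over an Anosov flow. Case (b) does not occur for nilpotent groups \cite[Theorem 7]{nil}. It occurs for reductive groups, and there it is arithmetic.

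\begin{theorem}\label{thm:arith}
In case {\rm (b)}, assume that $G=\RR\times S$, where $S$ is simply connected and semisimple without compact factor. Then, up to a double covering, $\phi$ is topologically orbit equivalent to the action of $A\times S$ on $(\widetilde{\PSL}(2,\RR)\times S)/\Lambda$, where $A$ is the diagonal one-parameter subgroup and $\Lambda$ is a cocompact lattice. The group $\rho(\pi_1(M))$ is commensurable with the projection of an irreducible arithmetic lattice of $\PSL(2,\RR)^i\times\PSL(2,\mathbb C)^j$, with $i+j\geq2$.
\end{theorem}

We do not classify the actions of rank one, which contain all codimension one Anosov flows. In case (a) we describe the structure transverse to $\cF^s$, but we do not linearize the action in the stable direction.

The closest earlier classifications assume much more. Matsumoto \cite{matsumoto} and Spatzier and Vinhage \cite{sv} consider abelian groups, with a splitting into line bundles and many Anosov elements. Damjanovi\'c, Spatzier, Vinhage and Xu \cite{dsvx} consider volume preserving actions of semisimple groups of higher rank.

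In Section \ref{sec:frames} we let $G$ act on the space of unstable vectors, a form of the synchronizing time change of \cite{kkrh}. Either this action is of rank one, or it approximates the translations of some unstable leaf. Spatzier and Vinhage prove an alternative of this kind for totally Cartan actions. In Section \ref{sec:higher} we use these translations twice. We first apply them to conditional measures, as Katok and Spatzier do \cite{ks}, and obtain an invariant volume. We then apply them to a finite-dimensional space of functions describing $\cF^s$ along unstable leaves, analogous to the templates of Tsujii and Zhang \cite{tz}, and obtain smoothness. A Schwarzian derivative argument, modelled on one of Ghys \cite{ghys2}, then gives the transverse structure. Section \ref{sec:two} deals with $n=2$.

\section{Preliminaries}

\subsection{Definitions and notations}

We may assume that $G$ is simply connected. Let $N$ be its nilradical, and let $a^t=\exp(t\mathfrak a)$ be a one-parameter subgroup of $N$. We are given a continuous $Da^t$-invariant splitting
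$$TM=E^{ss}\oplus T\cO\oplus E^{uu},\qquad \dim E^{uu}=1,$$
where $\cO$ is the orbit foliation, and $\varepsilon>0$ such that
$$\|Da^t|_{E^{ss}}\|\leq Ce^{-\varepsilon t},\qquad \|Da^{-t}|_{E^{uu}}\|\leq Ce^{-\varepsilon t}\qquad(t\geq0).$$
The letter $C$ denotes constants which may change from line to line. Since ${\rm ad}\,\mathfrak a$ is nilpotent, $Da^t$ grows polynomially on $T\cO$. We put
$$E^s=E^{ss}\oplus T\cO,\qquad V=TM/T\cO,\qquad \lambda_t(x)=\|Da^t|_{E^{uu}(x)}\|.$$
We use the following facts.

\begin{enumerate}
\item[(P1)] The splitting is $G$-invariant \cite[Theorem 1]{nil}. The strong foliations $\cF^{ss}$, $\cF^{uu}$ and the weak foliations $\cF^s$, $\cF^u$ have smooth leaves, varying continuously in the $C^\infty$ topology. A weak leaf is the $G$-saturation of a strong leaf, and there is a local product structure \cite{hps,nil}.
\item[(P2)] The bundle $E^s$ is $C^1$. This is the $C^1$ section theorem \cite{hps} applied in the smooth bundle $V$, since $\|Da^t|_{E^{ss}(x)}\|\,\lambda_t(x)^{-1}\|D_xa^t\|$ tends to $0$ uniformly.
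\item[(P3)] The holonomy of $\cF^{uu}$ between plaques of $\cF^s$ is absolutely continuous, with a continuous positive Jacobian \cite{ps,bp}.
\item[(P4)] A volume element on the Lie algebra of $G$ defines a volume on the orbits of every locally free action. It is preserved by equivariant maps, and by $a^t$ since ${\rm Ad}\,a^t$ is unipotent.
\end{enumerate}
By (P4) we have $E^{ss}\neq0$, since $a^t$ cannot expand the volume of $M$. Likewise $\cF^s$ has no compact leaf, since $a^t$ would contract its volume.

We identify $E^{uu}$ with the $C^1$ bundle $TM/E^s$. We choose on it a $C^1$ norm such that $t\mapsto\|Da^tv\|$ has positive derivative for $v\neq0$. It suffices to replace any norm by $\int_0^T\|Da^tv\|\,dt$, with $T$ large. A \textit{minimal set} will always be a minimal set of $\cF^s$.

\begin{lemma}\label{le:minimal}
There are finitely many minimal sets. None of them has an isolated leaf. The union $W$ of the strong unstable leaves which meet a minimal set is dense.
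\end{lemma}

\begin{proof}
Two distinct minimal sets are disjoint compact invariant sets, so they cannot meet the same strong unstable leaf. By the local product structure they are therefore a definite distance apart, and there are finitely many. A minimal set with an isolated leaf would be a compact leaf.

The set $W$ is open and $G$-invariant, and it contains all minimal sets. Hence it meets every weak stable leaf, and so every strong stable leaf. By compactness, it meets all strong stable balls of some radius $R$. Applying $a^t$, we see that it meets all strong stable balls.
\end{proof}

\subsection{Invariant structures along the strong unstable leaves}

The next lemma isolates an argument of \cite{nil}.

\begin{lemma}\label{le:unique}
If $G$ acts on a set and the subgroup $\{a^t\}$ has exactly one fixed point, then this point is fixed by $G$.
\end{lemma}

\begin{proof}
Taking successive normalizers in $N$ gives a chain $\{a^t\}=H_0\lhd H_1\lhd\dots\lhd N\lhd G$. Each group preserves the fixed point set of the previous one.
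\end{proof}

We call an object on $M$ \textit{$u$-smooth} if it is $C^\infty$ along the leaves of $\cF^{uu}$ and its leafwise derivatives are continuous on $M$.

\begin{lemma}\label{le:fixed}
Let $E$ be a $u$-smooth $G$-vector bundle which is exponentially contracted by $a^t$. Let $\cA$ be an affine space over the $u$-smooth sections of $E$, with a compatible action of $G$. Then $G$ has a fixed point in $\cA$.
\end{lemma}

\begin{proof}
Take $A_0\in\cA$, and let $\zeta=a^1_*A_0-A_0$. Since $a^{-1}$ contracts the strong unstable leaves, each leafwise derivative of $a^j_*\zeta$ is bounded by a polynomial in $j$ times a decaying exponential. So $A_0+\sum_{j\geq0}a^j_*\zeta$ belongs to $\cA$. It is the only fixed point of $a^1$, hence the only fixed point of $\{a^t\}$, and Lemma \ref{le:unique} applies.
\end{proof}

Let $\hM$ be the set of \textit{frames} $p=(x,v)$, where $v\in E^{uu}(x)\setminus\{0\}$. It is a $C^1$ manifold with a $C^1$ action of $G$. The following is \cite[Proposition 7]{nil} when $G$ is nilpotent.

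\begin{proposition}\label{pro:affine}
For each frame $p=(x,v)$ there is a diffeomorphism $\pi_p:\RR\to\cF^{uu}(x)$, with $\pi_p(0)=x$ and $\pi_p'(0)=v$, depending continuously on $p$ in the $C^\infty$ topology, such that $g\circ\pi_p=\pi_{gp}$ for all $g\in G$. Two such parametrizations of the same leaf differ by an affine map.
\end{proposition}

\begin{proof}
The $u$-smooth leafwise connections on $E^{uu}$ form an affine space over the sections of $(E^{uu})^*$. By Lemma \ref{le:fixed}, one of them is $G$-invariant. Let $\pi_p$ be its geodesics. For $\|v\|\leq1$ they are defined on a uniform interval. Applying $a^t$, we see that they are all defined on $\RR$, and hence that they cover the leaves.
\end{proof}

\subsection{Examples}\label{sub:examples}

Let $\Lambda_0$ be a cocompact lattice in a connected Lie group $G_0$.

\subsubsection{Rank one}
The product of a codimension one Anosov flow with the action of $G_0$ on $G_0/\Lambda_0$ has rank one.

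\subsubsection{Suspensions}
Let $L\in{\rm GL}(n,\ZZ)$ be hyperbolic, with a one-dimensional unstable space. A morphism from $\Lambda_0$ to the centralizer of $L$ gives an action of $\ZZ\times\Lambda_0$ on the torus. Its suspension is a Nil-Anosov action of $\RR\times G_0$, with a transversely affine stable foliation. If $\ZZ\times\Lambda_0$ acts through an abelian group of rank at least $2$, then the stable leaf of the origin has a holonomy group which is not virtually cyclic, and the action does not have rank one.

\subsubsection{Actions without invariant measure}
Let $\RR^2$ act on $\RR^3$ by positive diagonal matrices of determinant one, and let $M_0$ be a compact quotient of $\RR^2\ltimes\RR^3$ by a lattice. The subgroup $\RR^2\ltimes\RR e_2$ is isomorphic to $\RR\times P$, where $P$ is the triangular subgroup of $\PSL(2,\RR)$. Its action on $M_0$ is Nil-Anosov with $n=2$. So is the induced action of $\RR\times\PSL(2,\RR)$ on $\PSL(2,\RR)\times_PM_0$. The latter has $\RP$ as a factor, so it preserves no probability measure.

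\subsubsection{Irreducible lattices}
Let $\Lambda$ be an irreducible cocompact lattice in $\PSL(2,\RR)^2$. The action of $A\times\PSL(2,\RR)$ on $\PSL(2,\RR)^2/\Lambda$ is Nil-Anosov and belongs to case (b). Its stabilizers are abelian, so it has no compact orbit.

\section{The action on unstable frames}\label{sec:frames}

\subsection{A compact model}

The affine group acts continuously on the right of $\hM$, by reparametrization. We define $ph_s$ and $pd_r$ by
$$\pi_{ph_s}(\sigma)=\pi_p(\sigma+s),\qquad \pi_{pd_r}(\sigma)=\pi_p(e^r\sigma).$$
This action commutes with $G$, and
\begin{equation}\label{eq:commute}
p\,h_s\,d_{-t}=p\,d_{-t}\,h_{e^ts}.
\end{equation}

For $y\in\cF^{ss}(x)$, the holonomy of $\cF^s$ along a path of $\cF^{ss}(x)$ is a $C^1$ germ from $(\cF^{uu}(x),x)$ to $(\cF^{uu}(y),y)$. Transporting frames by its derivative, we lift $\cF^{ss}$ to a foliation $\hF$ of $\hM$, which is invariant under $G$ and under the $d_r$. For $q\in\hF(p)$, we write $H_{p,q}$ for this germ read in the charts $\pi_p$ and $\pi_q$. Then $H_{p,q}(0)=0$ and $H_{p,q}'(0)=1$.

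The element $a^1$ acts freely, properly and cocompactly on $\hM$. We set
$$M'=a^{\ZZ}\backslash\hM.$$
The $G$-orbits of $\hM$ project to the leaves of a foliation $\cO'$ of the compact manifold $M'$. By (P4) these leaves carry a volume. The affine group acts on $M'$, permutes the leaves, and preserves their volume. The foliation $\hF$ also descends to $M'$. There its leaves are uniformly contracted by $d_{-t}$ as $t\to+\infty$, because a very short frame is brought back to a fundamental domain by a large positive power of $a^1$.

Let $p,q$ be nearby points of $M'$, lifted to nearby points of a fixed compact subset of $\hM$. By the local product structure, there are unique small $g\in G$ and $s,r\in\RR$ such that
$$gq\in\hF_{loc}(p\,h_s\,d_r).$$
We call $(s,r)$ the \textit{offset} of the pair $(p,q)$. For a minimal set $Y$, let $Y'\subset M'$ be the set of classes of frames based in $Y$. It is compact, saturated by $\cO'$, and invariant under the $d_r$.

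\begin{definition}
{\rm A minimal set $Y$ is \textit{separated} if there is $\eta>0$ such that any two points of $Y'$ in the same leaf of $\cO'$, at distance less than $\eta$ in $M'$, have offset $(0,0)$.}
\end{definition}

\subsection{Actions of rank one}

\begin{proposition}\label{pro:rankone}
If all minimal sets are separated, then $\phi$ has rank one.
\end{proposition}

\begin{proof}
Fix a minimal set $Y$, and cover $M'$ by $K$ sets of diameter less than $\eta$. Then every leaf of $\cO'$ in $Y'$ is contained in at most $K$ sets of the form $U\cdot\hF_{loc}(p)$, where $U$ is a fixed small compact neighborhood of the identity in $G$.

Let $Z$ be a subset of such a leaf, compact in the leaf topology. For $t$ large, $Zd_t$ meets each local leaf of $\hF$ at most once. Otherwise, applying $d_{-t}$, we would find pairs of distinct points of $Z$ at arbitrarily small distance in a leaf of $\hF$. This is impossible, because $Z$ is compact and $\hF$ is nowhere tangent to $\cO'$. Now the maps $gy\mapsto g$, for $y\in\hF_{loc}(p)$, preserve the volume by (P4), and together they inject the part of $Zd_t$ lying in $U\cdot\hF_{loc}(p)$ into $U$. Hence
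$${\rm vol}(Z)={\rm vol}(Zd_t)\leq K\,{\rm vol}(U).$$

So the volumes of the leaves of $\cO'$ are bounded over the minimal sets. The leaf volume is invariant under the $h_s$, so by Lemma \ref{le:minimal} it is bounded on a dense subset of $M'$. Being lower semicontinuous, it is bounded on $M'$. In particular, all leaves of $\cO'$ are compact.

By our choice of norm, each orbit of $a^t$ in $\hM$ crosses the set of unit frames once, transversally. So the quotient of $\hM$ by $\{a^t\}$ and by $v\mapsto-v$ is identified with $M$. The $G$-orbits of $\hM$ descend to a $C^1$ foliation of $M$ by compact hypersurfaces of the $G$-orbits, with bounded volume. By Epstein's theorem \cite{epstein}, such a foliation has finite holonomy groups. Its leaf space $B=G\backslash\hM/\pm$ is thus a closed orbifold.

The maps $d_{-t}$ induce a $C^1$ flow on $B$. It preserves the continuous splitting given by its own direction, the direction of $h_s$, and $\hF$. It expands the second direction by \eqref{eq:commute} and contracts the third, so it is Anosov. By construction, its orbits and its weak leaves pull back to those of $\phi$.
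\end{proof}

\subsection{Translations}

\begin{proposition}\label{pro:translation}
Assume that some minimal set $Y$ is not separated. Then $Y=M$, and there is a frame $p_0$ with the following property: every continuous $G$-invariant map $\Phi$ from $\hM$ to a Hausdorff space satisfies $\Phi(p_0h_s)=\Phi(p_0)$ for all $s\in\RR$.
\end{proposition}

\begin{proof}
There are pairs $(p_j,q_j)$ in $Y'$, each contained in a leaf of $\cO'$, with distances tending to $0$ and with offsets $(s_j,r_j)\neq(0,0)$.

We may assume that $s_j\neq0$. Indeed, suppose that $s_j=0$. The holonomy of $\cF^s$ from the chart of $q_j$ to the chart of $p_j$ is then a germ $H$ with $H(0)=0$ and $H'(0)=e^{r_j}\neq1$. Since $Y$ has no isolated leaf, there are arbitrarily small $\sigma\neq0$ with $p_jh_\sigma\in Y'$. The pair $(p_jh_\sigma,q_jh_\sigma)$ still lies in a leaf of $\cO'$, and the first coordinate of its offset is $H(\sigma)-\sigma\neq0$.

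Moving $q_j$ slightly in its leaf, we may also assume that $q_j\in\hF_{loc}(p_jh_{s_j}d_{r_j})$. Fix $\ell>0$, and define $t_j\to+\infty$ by $e^{t_j}|s_j|=\ell$. By \eqref{eq:commute} and the contraction of $\hF$, the distance between $q_jd_{-t_j}$ and $p_jd_{-t_j}h_{\pm\ell}$ tends to $0$. Pass to a subsequence along which the sign is constant and $p_jd_{-t_j}$ converges to a point $p^\ell\in Y'$.

A map $\Phi$ as in the statement descends to $M'$ and is constant on the leaves of $\cO'$. Hence $\Phi(p^\ell h_{\pm\ell})=\Phi(p^\ell)$. The same applies to the map $p\mapsto\Phi(ph_s)$, so $s\mapsto\Phi(p^\ell h_s)$ is $\ell$-periodic. Any lift $p_0$ of an accumulation point of $p^\ell$, as $\ell\to0$, has the required property, and it is based in $Y$.

Apply this to
$$\Phi(p)=\min\big(1,\ \inf\{|s|:\ \pi_p(s)\in Y\}\big),$$
which is continuous because $Y$ is closed and saturated by $\cF^s$. We find that $Y$ contains the strong unstable leaf of $p_0$. So $Y$ has interior. By minimality its boundary is empty, and $Y=M$.
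\end{proof}

\section{Actions of higher rank}\label{sec:higher}

From now on, $\phi$ does not have rank one. By Propositions \ref{pro:rankone} and \ref{pro:translation}, the foliation $\cF^s$ is minimal, $M$ is not separated, and we have a frame $p_0$ as above.

\subsection{An invariant volume}

A \textit{box} is an open set $I\times P$, in which the sets $I\times\{z\}$ are strong unstable plaques and the sets $\{\tau\}\times P$ are weak stable plaques.

\begin{lemma}\label{le:measure}
There is an $a^t$-invariant probability measure $\nu$ with the following properties.
\begin{enumerate}
\item For each $g\in G$ we have $g^{-1}_*\nu=R_g\nu$, where $R_g$ is continuous, positive, and constant on strong unstable leaves.
\item In each small box, $\nu=\kappa\cdot m\otimes\Leb_P$, where $\kappa$ is continuous and positive and $m$ has full support in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
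\textit{Construction.} Let $J_t$ be the Jacobian of $a^t$ along $E^{ss}$. On $\cF^{ss}(x)$, let $\omega_x$ be the measure with density $y\mapsto\lim_{t\to+\infty}J_t(y)/J_t(x)$. Up to a scalar, it depends only on the leaf. This is the only continuous family of positive densities on the strong stable leaves, defined up to scalars, which is invariant under $a^t$. Indeed, the ratio of two such families takes asymptotically equal values at $a^tx$ and $a^ty$, so it is constant on each leaf. By Lemma \ref{le:unique}, the family is $G$-invariant up to scalars.

Call a probability measure \textit{admissible} if its conditional measures on strong stable plaques are proportional to the $\omega_x$. Admissible measures exist: the Gibbs measures of Pesin and Sinai \cite{pesinsinai} for $a^{-1}$ are admissible. They form a $G$-invariant convex set, which is compact because $\omega_x$ depends continuously on $x$. Since $N$ is amenable, it preserves an admissible measure $\nu_0$. Since $N$ is normal, it also preserves each $g_*\nu_0$.

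Let $|g|$ be the distance to the identity for a left invariant metric, and let $dg$ be a left Haar measure. For $b$ large, let $\nu$ be the probability measure proportional to $\int_Ge^{-b|g|}g_*\nu_0\,dg$. It is admissible and $N$-invariant. Moreover $g^{-1}_*\nu=R_g\nu$, where $R_g$ is $N$-invariant and, almost everywhere,
\begin{equation}\label{eq:cocycle}
|\log R_g|\leq b|g|,\qquad R_{g'g}(x)=R_{g'}(gx)R_g(x).
\end{equation}

\textit{The measure class.} Let $x_\tau$, $\tau\in I$, be a strong unstable plaque. Use the local coordinates $(\tau,g,y)\mapsto gy$, where $y\in\cF^{ss}_{loc}(x_\tau)$ and $g$ is near the identity. By admissibility,
$$\nu=\bar\nu(d\tau,dg)\,\omega_{x_\tau}(dy),$$
where $\omega_{x_\tau}$ is normalized on the local leaf. The measure $\bar\nu$ is quasi-invariant under small left translations of $g$, so it is equivalent to $m\otimes dg$ for some measure $m$. Hence the support of $\nu$ is saturated by $\cF^s$, and equals $M$. By (P3), $\nu$ is equivalent in a box to $m\otimes\Leb_P$.

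\textit{Continuity of $R_g$.} Fix $g$. The function $R_g$ is $a^t$-invariant. By Hopf's argument, its restriction to a set of full measure is constant along strong stable leaves and along strong unstable leaves. By \eqref{eq:cocycle}, for each $g'$ and almost every $x$,
$$|\log R_g(g'x)-\log R_g(x)|\leq b\,(|g'|+|gg'g^{-1}|).$$
So, on $m$-almost every weak stable plaque, $R_g$ agrees almost everywhere with a continuous function. In a box, $R_g$ is essentially independent of $\tau$. By Fubini's theorem it therefore has a continuous version. This version is constant on strong unstable and on strong stable leaves, which proves (1). Now \eqref{eq:cocycle} holds everywhere, and $R_g(x)$ is continuous in $(g,x)$.

Finally, by \eqref{eq:cocycle}, the measure $R_g(x_\tau)^{-1}\bar\nu$ is invariant under small left translations. So we can choose $m$ in such a way that
$$\nu=R_g(x_\tau)\,m(d\tau)\,dg\,\omega_{x_\tau}(dy).$$
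Together with (P3), this proves (2).
\end{proof}

\begin{proposition}\label{pro:volume}
The measure $\nu$ has a continuous positive density, and $\cF^u$ is minimal. For all $x\in M$ and $t\geq0$, we have $C^{-1}\leq J_t(x)\lambda_t(x)\leq C$ and
\begin{equation}\label{eq:bunching}
\|(Da^t|_{E^{ss}(x)})^{-1}\|\leq C\,\lambda_t(x)\,e^{-(n-2)\varepsilon t}.
\end{equation}
\end{proposition}

\begin{proof}
The measures $\kappa(\tau,z)\,m(d\tau)$ are conditional measures of $\nu$ on the plaques $I\times\{z\}$. On the overlap of two boxes they agree up to scalars, almost everywhere and hence everywhere. So they define, up to a scalar, a Radon measure of full support on each strong unstable leaf. By Lemma \ref{le:measure}(1), these measures are $G$-equivariant up to scalars.

Pull them back by $\pi_p$, and normalize them by the integral of a fixed bump function. We get a continuous $G$-invariant map $p\mapsto\mu_p$ from $\hM$ to the Radon measures on $\RR$. By Proposition \ref{pro:translation}, all translates of $\mu_{p_0}$ are proportional to $\mu_{p_0}$. Hence $\mu_{p_0}$ is proportional to $e^{cs}ds$, for some $c\in\RR$.

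Consider the set of points near which $m$ has a continuous positive density, with respect to a $C^1$ coordinate transverse to $\cF^s$. By Lemma \ref{le:measure}(2) and (P3), this is the set of points near which $\nu$ has a continuous positive density, and it is saturated by $\cF^s$. It is open and nonempty, so it is all of $M$.

The bounds on $J_t\lambda_t$ now follow from (P4). The $n-1$ singular values of $Da^t|_{E^{ss}}$ have product $J_t$, and each is at most $Ce^{-\varepsilon t}$. This gives \eqref{eq:bunching}.

Let $X$ be a nonempty closed union of leaves of $\cF^u$. The union of the strong stable leaves meeting $X$ is open, and its points converge to $X$ under $a^t$. Recurrent points are dense, since $\nu$ has full support. So this open set is contained in $X$. Hence $X$ is open, and $X=M$.
\end{proof}

\subsection{Smoothness of the weak stable foliation}

Let $\bar V=V/E^{uu}$. This bundle is $u$-smooth, and it is continuously and equivariantly isomorphic to $E^{ss}$.

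\begin{lemma}\label{le:sections}
One can attach to each strong unstable leaf a space $\cP$, of dimension $n+2$, of smooth sections of $V$ along this leaf, in a $G$-equivariant way. These sections span $V$ at each point. They are the solutions of a linear differential equation with $u$-smooth coefficients.
\end{lemma}

\begin{proof}
The $u$-smooth leafwise connections on $\bar V$ form an affine space over the sections of $(E^{uu})^*\otimes{\rm End}(\bar V)$. On this bundle, $a^t$ has norm at most
$$C\,\lambda_t^{-1}\,\|Da^t|_{E^{ss}}\|\,\|(Da^t|_{E^{ss}})^{-1}\|\leq Ce^{-\varepsilon t},$$
by \eqref{eq:bunching}. Lemma \ref{le:fixed} gives a $G$-invariant connection on $\bar V$.

Let $\nabla$ denote this connection, and also that of Proposition \ref{pro:affine}. Fix a $u$-smooth projection ${\rm pr}:V\to E^{uu}$. We consider the sections $\xi$ of $V$ along a leaf whose image $\bar\xi$ in $\bar V$ is parallel, and on them the operators
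$$\xi\longmapsto\nabla^3({\rm pr}\,\xi)+\zeta(\bar\xi),$$
where $\zeta$ is a $u$-smooth section of
$$E={\rm Hom}\big(\bar V,\ E^{uu}\otimes((E^{uu})^*)^{\otimes3}\big).$$
Changing the projection adds to ${\rm pr}\,\xi$ a term $L(\bar\xi)$, and $\nabla^3(L(\bar\xi))=(\nabla^3L)(\bar\xi)$. So these operators form an affine space which does not depend on ${\rm pr}$, and $G$ acts on it. By \eqref{eq:bunching}, the norm of $a^t$ on $E$ is at most
$$C\,\lambda_t^{-2}\,\|(Da^t|_{E^{ss}})^{-1}\|\leq C\lambda_t^{-1}.$$
By Lemma \ref{le:fixed}, one of these operators is $G$-invariant. We let $\cP$ be its kernel. An element of $\cP$ is freely determined by $\bar\xi$ and the $2$-jet of ${\rm pr}\,\xi$ at one point.
\end{proof}

\begin{proposition}\label{pro:smooth}
The foliation $\cF^s$ is $C^\infty$.
\end{proposition}

\begin{proof}
Let $p$ be a frame, and let $\cP$ be the space attached to its leaf. For $\xi\in\cP$, define a continuous function $f_\xi$ on $\RR$ by
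$$\xi(\pi_p(s))\equiv f_\xi(s)\,\pi_p'(s)\pmod{E^s}.$$
Let $\cE(p)\subset C(\RR)$ be the space of all the $f_\xi$. Then $\cE(gp)=\cE(p)$, and an affine reparametrization of $p$ changes $\cE(p)$ by composition with the same affine map.

The dimension of $\cE(p)$ is the rank of a linear map which depends continuously on $p$. So the set of points of $M$ where it is minimal is closed. This set is saturated by $\cF^u$, hence equal to $M$. Thus $\cE(p)$ has constant dimension, and locally it has bases depending continuously on $p$. In other words, $p\mapsto\cE(p)$ is a continuous $G$-invariant map into a Grassmannian of $C(\RR)$.

By Proposition \ref{pro:translation}, $\cE(p_0)$ is invariant under translations. The set of points of $M$ where this holds is again closed and saturated by $\cF^u$. So every $\cE(p)$ is invariant under translations.

The translations act on $\cE(p)$ by a continuous one-parameter group of matrices $e^{sL_p}$, and $L_p$ depends continuously on $p$. Hence the elements $f$ of $\cE(p)$ are smooth, with $f^{(j)}=L_p^jf$. Since $\cP$ spans $V$, it follows that $E^s$ is $u$-smooth.

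By (P1), $E^s$ is also smooth along the leaves of $\cF^s$, with continuous derivatives. Journ\'e's lemma \cite{journe} states that a function which is smooth in this sense along two transverse foliations as in (P1) is smooth. So $E^s$ is $C^\infty$.
\end{proof}

\subsection{The transverse structure}

The germs $H_{p,q}$ are now smooth. For $q\in\hF(p)$, let
$$\cN(p,q)=H_{p,q}''(0),$$
and let $\cS(p,q)$ be the Schwarzian derivative of $H_{p,q}$ at $0$. These functions are continuous and $G$-invariant. Since $H_{p,q}'(0)=1$, they are additive along the leaves of $\hF$. Replacing $(p,q)$ by $(pd_r,qd_r)$ multiplies them by $e^r$ and by $e^{2r}$ respectively.

\begin{proposition}\label{pro:projective}
The function $\cS$ vanishes. The function $\cN(p,\cdot)$ is locally Lipschitz on $\hF(p)$, and it vanishes if $n\geq3$.
\end{proposition}

\begin{proof}
Let $p$ be a frame at $x$ whose norm lies in a fixed compact interval of $]0,+\infty[$. Let $q\in\hF(p)$ be based at the end of a strong stable path $c$ of length $\delta<1$ starting at $x$. Choose $t\geq0$ such that $a^{-t}c$ has length $1$, and put $\lambda=\lambda_t(a^{-t}x)$. Note that $t\to+\infty$ uniformly as $\delta\to0$.

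By bounded distortion, $\lambda_t\leq C\lambda$ on $a^{-t}c$. So \eqref{eq:bunching} gives
$$1\leq C\,\delta\,\lambda\,e^{-(n-2)\varepsilon t}.$$
The functions $\cN$ and $\cS$ are bounded for unit frames and paths of length $1$, and $a^{-t}p$ has norm at most $C\lambda^{-1}$. Hence
$$|\cN(p,q)|\leq C\lambda^{-1}\leq C\delta\,e^{-(n-2)\varepsilon t},\qquad |\cS(p,q)|\leq C\lambda^{-2}\leq C\delta^2.$$
An additive function which is uniformly $o(\delta)$ on paths of length $\delta$ vanishes, as one sees by subdividing.
\end{proof}

The holonomy of $\cF^s$ along a path in an orbit is the restriction of an element of $G$, so it is affine in the charts $\pi_p$. Every germ of holonomy between strong unstable leaves is a composition of such germs and of germs $H_{p,q}$. By Proposition \ref{pro:projective}, holonomy maps have zero Schwarzian derivative at each point. Therefore \textit{the charts $\pi_p$ define a transverse projective structure for $\cF^s$, which is an affine structure if $\cN=0$.}

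\begin{proof}[Proof of Theorem \ref{thm:main} when $\cN=0$]
The first assertions are Propositions \ref{pro:translation}, \ref{pro:volume} and \ref{pro:smooth}, whether or not $\cN$ vanishes. We prove (a), following \cite{plante,bm2}. Let $D:\widetilde M\to\RR$ be the developing map of the transverse affine structure. It restricts to a bijection on each strong unstable leaf.

Let $F$ be a weak stable leaf of $\widetilde M$, and let $c\in\RR$. Send $x\in F$ to the point of $\cF^{uu}(x)$ where $D=c$. This map is continuous, so its image lies in one weak stable leaf. Hence, if one strong unstable leaf meets two weak stable leaves, then the same strong unstable leaves meet both. So the set of strong unstable leaves meeting $F$ is a locally constant function of $F$, and it contains them all. Each meets $F$ only once, since $D$ is injective on it.

We can now choose our norm on $TM/E^s$ to be smooth. Deck transformations multiply the function $\|dD\|$ by constants, so $-d\log\|dD\|$ descends to a smooth closed form on $M$. Since $D\circ a^t=D$, this form is positive on the generator of $a^t$. A nearby closed form with rational periods defines a fibration over the circle, whose fibers are global cross-sections.
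\end{proof}

\begin{remark}
{\rm For a faithful action of $\RR^k$, the holonomy group of the stable leaf of a compact orbit is $\ZZ^k$ \cite[Proposition 6]{nil}. If $k\geq2$ and $n\geq3$, the action is therefore in case (a), and $\pi_1(M)$ is solvable by \cite[Theorem 2]{bm2}.}
\end{remark}

\section{Actions of codimension two}\label{sec:two}

It remains to consider the case where $n=2$ and $\cN$ is not identically zero. By Proposition \ref{pro:affine} applied to $a^{-t}$, the strong stable leaves have $G$-invariant complete affine structures.

\begin{lemma}\label{le:slope}
For every frame $p$, the function $\cN(p,\cdot)$ is a nonconstant affine function on the strong stable leaf.
\end{lemma}

\begin{proof}
The set of points of $M$ where this function is affine is closed and saturated by $\cF^s$. So is the set where it is constant, and the latter is not all of $M$. Since $\cF^s$ is minimal, it suffices to find one point where the function is affine.

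By Proposition \ref{pro:projective}, there is a unit frame $p$, at a point $x$, such that $\cN(p,\cdot)$ is differentiable at $p$. Write it as a function $\theta$ of an affine parameter on $\cF^{ss}(x)$, with unit speed at $x$. The corresponding function at $a^{-t}x$ is
$$\sigma\longmapsto\pm\lambda\,\theta(\pm J\sigma),\qquad\text{where }\ \lambda=\lambda_t(a^{-t}x),\quad J=J_t(a^{-t}x).$$
As $t\to+\infty$, $J$ tends to $0$, while $\lambda J$ stays bounded by Proposition \ref{pro:volume}. So the function is linear at every accumulation point of $a^{-t}x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $D:\widetilde M\to\RP$ and $\rho:\pi_1(M)\to\PGL(2,\RR)$ be the developing map and the holonomy of the transverse projective structure. For a frame $p$ of $\widetilde M$, the map $D\circ\pi_p$ is the restriction to $\RR$ of an element $\Theta(p)$ of $\PGL(2,\RR)$. The map $\Theta$ is $G$-invariant and $\rho$-equivariant, and it commutes with the right action of the affine group. For $q\in\hF(p)$, we have
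\begin{equation}\label{eq:theta}
\Theta(q)=\Theta(p)\circ H_{p,q}^{-1}=\Theta(p)\circ u_{\cN(p,q)/2},\qquad\text{where }\ u_\sigma(s)=\frac{s}{1+\sigma s}.
\end{equation}
By Lemma \ref{le:slope}, two nearby frames have the same image under $\Theta$ if and only if they lie in the same local orbit.

The point $\Theta(p)(\infty)$ depends only on the base point $x$ of $p$; we call it $D^-(x)$. The map $D^-$ is constant on weak unstable leaves. By \eqref{eq:theta} and Lemma \ref{le:slope}, it is a smooth local diffeomorphism on strong stable leaves. It is smooth by Journ\'e's lemma, and $(D,D^-)$ is the required submersion.

Let $L$ be the closure of the image of $\rho$. If $L$ were discrete, two nearby points of a leaf of $\cO'$ would have nearby lifts with the same image under $\Theta$. They would have offset $(0,0)$, and $M$ would be separated. So $L$ has positive dimension.

If $L$ does not contain $\PSL(2,\RR)$, then either it is compact or it preserves a nonempty finite subset of $\RP$. In the first case $\cF^s$ has an invariant transverse metric, so $\lambda_t$ is bounded, which is absurd. In the second case, note that $D$ is onto, because it maps $\cF^{uu}(x)$ onto $\RP\setminus\{D^-(x)\}$ and $D^-$ is not constant. The preimage of the finite set then contradicts the minimality of $\cF^s$. This proves (b).
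\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Here $\{a^t\}$ is the central factor $\RR$. By Lemma \ref{le:slope}, there is a flow $p\mapsto pu_\sigma$ on $\hM$, along the leaves of $\hF$, defined by $\cN(p,pu_\sigma)=2\sigma$. It commutes with $G$ and is normalized by the $d_r$. By \eqref{eq:theta}, we have $\Theta(pu_\sigma)=\Theta(p)\circ u_\sigma$.

For small $s$ and $\sigma$, there is a relation $u_\sigma h_s=h_{s'}d_ru_{\sigma'}$ in $\PSL(2,\RR)$, with $s'$, $r$ and $\sigma'$ small. The frames $pu_\sigma h_s$ and $ph_{s'}d_ru_{\sigma'}$ are close and have the same image under $\Theta$. So the second is the image of the first under a unique small element $\gamma(p)$ of $G$. As $a^t$ is central and cocompact on $\hM$, the element $\gamma(p)$ is uniformly small.

By uniqueness, $\gamma(gp)=g\gamma(p)g^{-1}$ for small $g$, hence for all $g$. So the component of $\log\gamma(p)$ in the Lie algebra of $S$ has a bounded adjoint orbit. The vectors with this property form an ideal of compact type, which is zero. Thus $\gamma(p)\in\RR$.

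It follows that the relation holds exactly on the compact space $M''=\RR\backslash\hM$. The three flows $h_s$, $d_r$ and $u_\sigma$ therefore define a local morphism from $\PSL(2,\RR)$ to the group of homeomorphisms of $M''$. It extends to an action of $\widetilde{\PSL}(2,\RR)$, which commutes with $S$. By the local product structure, the product group has open orbits and discrete stabilizers. So a component of $M''$ is $(\widetilde{\PSL}(2,\RR)\times S)/\Lambda$, for a cocompact lattice $\Lambda$. The unit frames identify $M''$ with the orientation covering of $E^{uu}$. Under this identification, the orbits of $G$ are those of $\{d_r\}\times S$. This proves the first assertion.

Since $\Theta$ is equivariant, the projection of $\Lambda$ to $\PSL(2,\RR)$ is conjugate to a subgroup of index at most two in $\rho(\pi_1(M))$. So it is dense. The image of $\Lambda$ in the adjoint group is a lattice, and it is virtually a product of irreducible lattices \cite[Chapter V]{raghunathan}. The one which involves the factor $\PSL(2,\RR)$ has a dense projection to it, so it involves at least two simple factors. By Margulis' theorem \cite{margulis}, an irreducible lattice in such a product is arithmetic. In particular, the simple factors which it involves all have the same complex type $A_1$.
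\end{proof}

\end{document}
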